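\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\T{{\mathbb T}}\def\LL{{\mathbb L}}\def\HH{{\mathbb H}}
\def\cP{{\mathcal P}}\def\cX{{\mathcal X}}\def\cV{{\mathcal V}}
\def\cO{{\mathcal O}}\def\cF{{\mathcal F}}\def\cL{{\mathcal L}}
\def\cA{{\mathcal A}}\def\cM{{\mathcal M}}\def\cI{{\mathcal I}}
\def\oM{\overline{M}}\def\oN{\overline{N}}\def\od{\bar{d}}
\def\age{{\rm age}}

\begin{document}

\title[Mirrors and non-polynomial stringy $E$-functions]
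{On the mirrors of Calabi-Yau varieties with non-polynomial stringy $E$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stringy $E$-function of a toric Calabi-Yau hypersurface need not be a polynomial. When it is not, no Calabi-Yau variety passes the usual topological mirror test as its partner. We show that the toric mirror does pass the test if its singularities are deformed rather than resolved. We define a derived $E$-function of a singular complete intersection $\cX$ in a toric stack from the exterior powers of its cotangent complex, and we prove that
$E_{\rm str}(X^\vee;u,v)=(-u)^nE_{\rm der}(\cX;u^{-1},v)$
for all non-degenerate toric Calabi-Yau hypersurfaces $X^\vee$ and for all nef complete intersections. Neither reflexivity nor quasi-smoothness is assumed. In particular, the dualities of Mavlyutov and of Artebani-Comparin-Guilbot always exchange the stringy and the derived $E$-functions.
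\end{abstract}

\maketitle

\section{Introduction}

By a Calabi-Yau variety we mean a normal projective variety over $\C$ with canonical Gorenstein singularities and trivial canonical class. Let $Y$ be a smooth projective variety of dimension $n$, and let $\omega$ be a regular $n$-form on $Y$ whose divisor $\sum_{i\in I}a_iD_i$ has simple normal crossings. For $J\subseteq I$, let $D_J^\circ$ be the set of points which lie exactly on the divisors $D_j$ with $j\in J$. We write $E(\,\cdot\,;u,v)$ for the Hodge-Deligne polynomial.

\begin{dfn}\cite{Bat98,Bat99}
The rational function
\[
E_{\rm str}(Y,\omega;u,v):=\sum_{J\subseteq I}E(D_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1}
\]
depends only on the birational class of $(Y,\omega)$. If $Y$ is birational to a Calabi-Yau variety $X$, then $\omega$ is unique up to a constant, and this function is the {\em stringy $E$-function} $E_{\rm str}(X;u,v)$.
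\end{dfn}

The topological mirror test for $n$-dimensional Calabi-Yau varieties $X$ and $X^\vee$ is the equation
\begin{equation}\label{test}
E_{\rm str}(X^\vee;u,v)=(-u)^nE_{\rm str}(X;u^{-1},v).
\end{equation}
Batyrev and Borisov proved it for reflexive polytopes and their nef partitions \cite{BB96}. Batyrev proved it for quasi-smooth Calabi-Yau hypersurfaces in weighted projective spaces \cite{Bat20}, extending his work with Schaller \cite{BS21}.

For general toric hypersurfaces the test fails. The left side of (\ref{test}) can have poles only where $uv$ is a root of unity, and the right side only where $v/u$ is one. So (\ref{test}) forces both sides to be polynomials. For this reason \cite{Bat20} ends with a Calabi-Yau threefold that has no mirror. The test also fails for some pairs of polytopes that are dual in the sense of Mavlyutov \cite{Mav11,Bat17}. We will show that in all these cases the toric mirror construction is correct, and that it is the right side of (\ref{test}) which has to be changed.

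Let $M$ and $N$ be dual lattices of rank $d$. Let $\Sigma$ be a projective simplicial fan in $M_\R$, with a nonzero lattice vector $v_i$ $(1\leq i\leq k)$ chosen on each ray. These data define a smooth toric Deligne-Mumford stack $\cP$ with homogeneous coordinates $x_1,\dots,x_k$ \cite{BCS05}. We fix a partition $\{1,\dots,k\}=I_1\sqcup\dots\sqcup I_r$ for which the line bundles
\[
L_j:=\cO_\cP\Big(\sum_{i\in I_j}\{x_i=0\}\Big)\qquad(1\leq j\leq r)
\]
are nef, and we put $n:=d-r$. Arbitrary sections $W_j\in H^0(\cP,L_j)$ define
\[
\cX:=\{W_1=\dots=W_r=0\}\subset\cP .
\]
The bundles $L_j$ may have base points, so even a general $\cX$ may be a singular stack. We call $\cX$ {\em quasi-smooth} if $(W_1,\dots,W_r)$ is transverse to the zero section.

The mirror of $\cX$ is constructed as in \cite{Giv98,HV00,BS21}. Put $\Delta_j:={\rm conv}(0,v_i:i\in I_j)$, take general Laurent polynomials $f_j\in\C[M]$ with Newton polytopes $\Delta_j$, and set
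\[
Z:=\{f_1=\dots=f_r=0\}\subset\T:={\rm Spec}\,\C[M],\qquad
\omega:={\rm Res}\,\frac{d\log t_1\wedge\dots\wedge d\log t_d}{f_1\cdots f_r}.
\]
The form $\omega$ is regular on every smooth compactification of $Z$, so $E_{\rm str}(Z,\omega;u,v)$ is defined. For $r=1$, every lattice polytope $\Delta$ with $0$ in its interior occurs as $\Delta_1$. Indeed, one can take for $\Sigma$ a projective fan over a lattice triangulation of $\partial\Delta$; we then write $\cP=\cP_\Delta$. By \cite[Theorem 2.23]{Bat17}, this covers the Newton polytopes of all non-degenerate toric hypersurfaces that have a Calabi-Yau compactification.

The components $\cP_b$ of the inertia stack of $\cP$ are indexed by a finite set ${\rm Box}(\Sigma)$. They determine sectors $\cX_b\subset\cP_b$ of $\cX$, with cotangent complexes $\LL_b$ and integers $\age(b)$. We consider the {\em derived Hodge spaces}
\[
H^{p,q}(\cX):=\bigoplus_{b\in{\rm Box}(\Sigma)}H^{q-\age(b)}\big(\cX_b,\Lambda^{p-\age(b)}\LL_b\big).
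\]
If $\cX$ is singular, they can be nonzero for arbitrarily large $p$.

These spaces carry a natural filtration. Although $\cX$ may have no smoothing in $\cP$, the Landau-Ginzburg potential $W=\sum_jy_jW_j$ can always be deformed by terms of higher degree in the variables $y_j$. The cohomology of the deformed family is a module over the space of parameters. A class has {\em defect} $\delta$ if it comes from the $\delta$-th Tor group of this module at the point $W$. Section \ref{s-der} contains the precise definitions.

\begin{dfn}
Let $h^{p,q}_\delta(\cX)$ be the dimension of the graded piece of defect $\delta\geq0$ in $H^{p,q}(\cX)$. The {\em derived $E$-function} of $\cX$ is
\[
E_{\rm der}(\cX;u,v):=\sum_{p,q,\delta}(-1)^{p+q}\,h^{p,q}_\delta(\cX)\,u^pv^{q-\delta}\ \in\ \Z[v^{\pm1}][[u]].
\]
\end{dfn}

Our main result is the following.

\begin{theorem}\label{main}
For arbitrary sections $W_1,\dots,W_r$, the series $E_{\rm der}(\cX;u,v)$ is a rational function, and
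$E_{\rm str}(Z,\omega;u,v)=(-u)^nE_{\rm der}(\cX;u^{-1},v)$.
In particular, if $Z$ is birational to a Calabi-Yau variety $X^\vee$, then
\[
E_{\rm str}(X^\vee;u,v)=(-u)^nE_{\rm der}(\cX;u^{-1},v).
\]
If $\cX$ is quasi-smooth, then $h^{p,q}_\delta(\cX)=0$ for $\delta>0$, and $E_{\rm der}(\cX;u,v)$ is the orbifold $E$-polynomial of Chen and Ruan \cite{CR04}.
\end{theorem}

The theorems of \cite{BB96} and \cite{Bat20} quoted above are quasi-smooth cases of Theorem \ref{main}, since orbifold and stringy Hodge numbers agree there \cite{Yas04}.

For hypersurfaces the statement can be made symmetric. Following Artebani, Comparin and Guilbot \cite{ACG16}, we call lattice polytopes $\Delta\subset M_\R$ and $\nabla\subset N_\R$ a {\em good pair} if both contain $0$ in the interior and $\langle\Delta,\nabla\rangle\geq-1$. Mavlyutov's dual pairs are good pairs. Let $d\geq2$, and let $\cX\subset\cP_\Delta$ and $\cX^\vee\subset\cP_\nabla$ be general anticanonical hypersurfaces with Newton polytopes $\nabla$ and $\Delta$ respectively. They are birational to Calabi-Yau varieties $X$ and $X^\vee$ \cite[Theorem 1]{ACG16}. Applying Theorem \ref{main} twice, we get:

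\begin{coro}\label{good}
For every good pair of polytopes one has
\begin{align*}
E_{\rm str}(X^\vee;u,v)&=(-u)^nE_{\rm der}(\cX;u^{-1},v),\\
E_{\rm der}(\cX^\vee;u,v)&=(-u)^nE_{\rm str}(X;u^{-1},v).
\end{align*}
The test (\ref{test}) holds if and only if $E_{\rm str}(X)=E_{\rm der}(\cX)$, and this is equivalent to $E_{\rm str}(X^\vee)=E_{\rm der}(\cX^\vee)$.
\end{coro}

Theorem \ref{main} is an equality of alternating sums. At the large complex structure limit of a hypersurface we can refine it to an equality of dimensions. For $\nu\in N$ put
\[
\psi_j(\nu):=-\min_{m\in\Delta_j}\langle m,\nu\rangle,\qquad\psi:=\psi_1+\dots+\psi_r,
\]
and let $Z_\nu\subset\T$ be defined by the initial forms ${\rm in}_\nu f_1,\dots,{\rm in}_\nu f_r$. We will see that $E_{\rm str}(Z,\omega)=\sum_\nu E(Z_\nu)(uv)^{-\psi(\nu)}$.

\begin{theorem}\label{limit}
Let $r=1$, and let $\cX^{\rm lim}=\{x_1\cdots x_k=0\}$ be the toric boundary of $\cP$. Then for all $p,q,\delta$ one has
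\[
h^{p,q}_\delta(\cX^{\rm lim})=\sum_{\nu\in N}h^{\,n-p+\psi(\nu),\ q-\delta+\psi(\nu)}\Big(H_c^{\,n-p+q+2\psi(\nu)}(Z_\nu)\Big),
\]
where the terms on the right are Hodge numbers of mixed Hodge structures.
\end{theorem}

So the defect is mirror to the difference between cohomological degree and weight.

We can also locate the poles of the stringy $E$-function on the mirror. For $r=1$, define the {\em index} of a point $x\in\cP$ as the greatest common divisor of all $a>0$ such that $x$ is not a base point of $|-aK_\cP|$.

\begin{coro}\label{poles}
Let $r=1$. If the cyclotomic polynomial $\Phi_m(uv)$ divides the denominator of $E_{\rm str}(Z,\omega;u,v)$, then $m>1$, and every anticanonical hypersurface $\cX\subset\cP$ fails to be quasi-smooth at some point whose index is divisible by $m$.
\end{coro}

\begin{rem}
Harder and Lee proved a duality of orbifold irregular Hodge numbers for stacky Clarke mirror pairs \cite{HL24}, and Wang extended it to non-simplicial fans \cite{Wan26}. These results also go beyond reflexive polytopes. They concern finite-dimensional cohomology, so they do not compute a non-polynomial $E_{\rm str}$. A cohomological interpretation of stringy Hodge numbers that does not use mirrors is given in \cite{HSU26}. These numbers can be negative \cite{SU26}, so in general they can only be alternating sums of dimensions.
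\end{rem}

\begin{rem}
The proof uses several known ideas. The complexes of Section \ref{s-tor} extend those which Borisov and Mavlyutov introduced for reflexive cones \cite{BM03}, and which Borisov studied by means of intersection cohomology \cite{Bor14}. The defect filtration turns out to be a perverse filtration, as the mirror $P=W$ principle of Harder, Katzarkov and Przyjalkowski suggests \cite{HKP20}. Proposition \ref{pure} is a toric analogue of a property of Hodge modules \cite{Sai88}. Theorem \ref{limit} is in line with homological mirror symmetry between $Z$ and the toric boundary \cite{GS22}.

We define the defect using the embedding $\cX\subset\cP$, and we do not study its dependence on the embedding. It plays no role at $v=1$, where Theorem \ref{main} involves only the Euler characteristics $\chi(\cX_b,\Lambda^p\LL_b)$.
\end{rem}

\section{Stringy $E$-functions of complete intersections}

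We put $\oM:=M\oplus\Z^r$, $\oN:=N\oplus\Z^r$ and $\od:=d+r$. On both lattices, $|\cdot|$ denotes the sum of the last $r$ coordinates. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r\subset\oM$. The {\em Cayley cone} $K\subset\oM_\R$ is generated by the polytopes $\Delta_j+e_j$. Its dual cone is
\[
K^\vee=\{(\nu,a)\in\oN_\R\ :\ a_j\geq\psi_j(\nu)\ \text{for all } j\}.
\]
We write $Q:=K^\vee\cap\oN$. The vectors $v_i$ span $M_\R$ positively, so $\psi(\nu)>0$ for $\nu\neq0$. Hence $Q$ has finitely many elements $\mu$ of each degree $|\mu|$, and only $\mu=0$ has degree $0$. Every $\mu\in Q$ determines a face $F_\mu:=K\cap\mu^\perp$ of $K$.

For faces $F\preceq G$ of $K$, let $g(F,G;t)$ be Stanley's $g$-polynomial of the interval $[F,G]$ in the face lattice. The polynomials $\widetilde S(F;t)$ are defined recursively by
\begin{equation}\label{S}
(1-t)^{\dim G}\sum_{m\in G\cap\oM}t^{|m|}=\sum_{F\preceq G}\widetilde S(F;t)\,g(F,G;t).
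\end{equation}
In particular $\widetilde S(0;t)=1$. We set
\begin{equation}\label{hstar}
h^*(G;u,v):=\sum_{F\preceq G}v^{\dim F}\,\widetilde S(F;u/v)\,g(F,G;uv).
\end{equation}

For $G\neq0$, let $Z_G\subset\T_G\cong(\C^*)^{\dim G-1}$ be a non-degenerate hypersurface with Newton polytope $\{m\in G:|m|=1\}$. We need two known facts about it. The first is due to Batyrev-Borisov \cite{BB96} and Borisov-Mavlyutov \cite{BM03}, and we state it in the form used in \cite{KS16}. The second is from \cite[Section 3]{DKh86}.

\begin{theorem}\label{known}
{\rm (a)} $uv\,E(Z_G;u,v)=(uv-1)^{\dim G-1}+(-1)^{\dim G}h^*(G;u,v)$.

{\rm (b)} One has $H^i_c(Z_G)=0$ for $i<\dim G-2$. The Gysin map $H_c^i(Z_G)\to H_c^{i+2}(\T_G)(1)$ is surjective for $i=\dim G-2$ and bijective for $i>\dim G-2$.
\end{theorem}

\begin{prop}\label{A}
In $\Z[v^{\pm1}]((u^{-1}))$ one has
\begin{align*}
E_{\rm str}(Z,\omega;u,v)&=\sum_{\nu\in N}E(Z_\nu;u,v)\,(uv)^{-\psi(\nu)}\\
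&=\frac{(-1)^{\od}}{(uv)^r}\sum_{\mu\in Q}(uv)^{-|\mu|}\,(1-uv)^{\od-\dim F_\mu}\,h^*(F_\mu;u,v).
\end{align*}
\end{prop}

\begin{proof}
For $r=1$ the first equality is \cite[Theorem 4.10]{Bat17}, and the argument is the same in general. Choose a smooth projective fan in $N_\R$ on whose cones all $\psi_j$ are linear. The closure $Y$ of $Z$ in the corresponding toric variety is smooth and transverse to the orbits. The form $\omega$ vanishes to order $\psi(\rho)-1\geq0$ along the divisor of a primitive ray generator $\rho$, and it has no other zeros.

Let $Y_\sigma$ be the intersection of $Y$ with the orbit of a cone $\sigma$. For $\nu$ in the relative interior $\sigma^\circ$ we have $Z_\nu\cong Y_\sigma\times(\C^*)^{\dim\sigma}$. Also
\[
\sum_{\nu\in\sigma^\circ\cap N}(uv)^{-\psi(\nu)}=\prod_{\rho\in\sigma}\frac1{(uv)^{\psi(\rho)}-1}.
\]
Summation over $\sigma$ gives the first equality.

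For the second, consider the non-degenerate polynomial $f=\sum_jy'_jf_j\in\C[\oM]$, where $y'_j$ is the monomial of $e_j$. Let $f_G$ be the part of $f$ supported on a face $G$. Put
\[
\epsilon(G):=E(\{f_G=0\})-E(\{f_G=1\}),
\]
where both sets are taken in $\T\times(\C^*)^r$. Since $f_G$ is homogeneous of degree $1$, for $G\neq0$ we find
\begin{align*}
\epsilon(G)&=(uv-1)^{\od-\dim G}\big(uv\,E(Z_G)-(uv-1)^{\dim G-1}\big)\\
&=(-1)^{\od}(1-uv)^{\od-\dim G}h^*(G;u,v).
\end{align*}
The last expression is also correct for $G=0$.

Fix $\nu$, and form the same difference for the function $\sum_jy'_j\,{\rm in}_\nu f_j$ on $\T\times\C^r$. It equals $(uv)^rE(Z_\nu)$, because over a point of $\T\setminus Z_\nu$ both level sets are affine hyperplanes. Stratifying by the set $J=\{j:y'_j\neq0\}$, we get
\[
(uv)^rE(Z_\nu)=\sum_J\frac{\epsilon(G_J)}{(uv-1)^{r-|J|}},
\]
where $G_J$ is the face of $K$ that supports $\sum_{j\in J}y_j'\,{\rm in}_\nu f_j$. For $\mu=(\nu,a)\in Q$ one has $F_\mu=G_J$ with $J=\{j:a_j=\psi_j(\nu)\}$. Summing the geometric series in the other $a_j$ gives
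\[
\sum_{\mu=(\nu,a)\in Q}\epsilon(F_\mu)(uv)^{-|\mu|}=(uv)^{r-\psi(\nu)}E(Z_\nu).
\]
It remains to sum over $\nu$.
\end{proof}

\section{Derived Hodge numbers}\label{s-der}

Write $\cP=[U/\Gamma]$, where $U\subset\C^k$ is the open set determined by $\Sigma$ and $\Gamma$ is the kernel of $(\C^*)^k\to M\otimes\C^*$. Let $\varphi_j$ be the piecewise linear function on $\Sigma$ with $\varphi_j(v_i)=1$ for $i\in I_j$ and $\varphi_j(v_i)=0$ otherwise. It is convex, because $L_j$ is nef.

The set ${\rm Box}(\Sigma)$ consists of the lattice points $b=\sum_ib_iv_i$ with $0\leq b_i<1$ such that the $v_i$ with $b_i\neq0$ span a cone of $\Sigma$. The element $(e^{2\pi\sqrt{-1}\,b_i})_i\in\Gamma$ has the fixed locus
\[
\cP_b=[U_b/\Gamma]=\{x_i=0\ \text{whenever}\ b_i\neq0\}.
\]
It acts trivially on $L_j|_{\cP_b}$ exactly when $j$ belongs to $J(b):=\{j:\varphi_j(b)\in\Z\}$. The sections $W_j$ with $j\notin J(b)$ vanish on $\cP_b$. We put $d_b:=\dim\cP_b$ and $r_b:=|J(b)|$.

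\begin{dfn}
The {\em sector} $\cX_b$ is the derived zero locus in $\cP_b$ of the sections $W_j$, $j\in J(b)$. Its structure sheaf is the Koszul algebra of these sections, and its cotangent complex is $\LL_b=[\bigoplus_{j\in J(b)}L_j^{-1}\to\Omega^1_{\cP_b}]|_{\cX_b}$. We put
\[
\age(b):=\sum_ib_i-\sum_j\big(\varphi_j(b)-\lfloor\varphi_j(b)\rfloor\big)=\sum_j\lfloor\varphi_j(b)\rfloor .
\]
\end{dfn}

If $\cX$ is quasi-smooth, then each $\cX_b$ is empty or smooth of dimension $d_b-r_b$. In this case the sectors form the inertia stack of $\cX$, and $\age(b)$ is the usual age.

Let $\cV=[U\times\C^r/\Gamma]$ be the total space of $\bigoplus_jL_j^{-1}$, with fibre coordinates $y_1,\dots,y_r$. It is the toric stack of a fan $\overline\Sigma$ in $\oM_\R$ with generators $e_j$ and $v_i+e_j$ $(i\in I_j)$. The support of $\overline\Sigma$ is $\{(m,a):a_j\geq\varphi_j(m)\}$. This set is convex, so it equals $K$. Therefore
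\[
R:=H^0(\cV,\cO)=\bigoplus_{\mu\in Q}\C z^\mu,
\]
and $|\mu|$ is the degree of the monomial $z^\mu$ in the variables $y_j$. The potential $W=\sum_jy_jW_j\in R$ has degree $1$.

Let $\cV_b\subset\cV$ be the total space of $\bigoplus_{j\in J(b)}L_j^{-1}$ over $\cP_b$. We give $y_j$ and $dy_j$ degree $1$, and we say that an $a$-form of degree $e$ has {\em charge} $a-e$. The differential $dW\wedge$ preserves the charge. So the hypercohomology
\[
\HH_b^i:=\HH^i\big(\cV_b,(\Omega^\bullet,dW\wedge)\big)=\bigoplus_c\HH^{i,c}_b
\]
is graded by the charge $c$.

\begin{prop}\label{dual}
The space $H^q(\cX_b,\Lambda^p\LL_b)$ is dual to $\HH_b^{\,2d_b-p-q,\ d_b-p}$.
\end{prop}

\begin{proof}
Let $j$ run over $J(b)$. On $U_b$ the Koszul algebra is $\cO[\varepsilon_j]$, where $\varepsilon_j$ has cohomological degree $-1$ and $\partial\varepsilon_j=W_j$. Its algebra of differential forms is $\Omega^\bullet_{U_b}[\varepsilon_j,\eta_j]$, where $\eta_j=d\varepsilon_j$ has cohomological degree $0$. The internal differential is
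\[
\partial=\sum_j\Big(W_j\frac{\partial}{\partial\varepsilon_j}-dW_j\frac{\partial}{\partial\eta_j}\Big).
\]
If an element of ${\rm Lie}\,\Gamma$ multiplies $W_j$ by $\gamma_j$, the corresponding contraction is $\iota+\sum_j\gamma_j\varepsilon_j\,\partial/\partial\eta_j$, where $\iota$ is the contraction on $U_b$. The complex $\bigoplus_p\Lambda^p\LL_b[-p]$ on $\cP_b$ consists of the $\Gamma$-invariant forms killed by all these contractions.

Consider the $\Gamma$-equivariant isomorphism $\C[\varepsilon_j,\eta_j]\to(\C[y_j^{\pm1}]/\C[y_j])\otimes\Lambda^\bullet(dy_j)$ given by
\[
\eta_j^a\mapsto(-1)^aa!\,y_j^{-a-1}dy_j,\qquad\varepsilon_j\eta_j^a\mapsto(-1)^aa!\,y_j^{-a-1}.
\]
It turns $-\partial/\partial\eta_j$ into $y_j$, the operator $\partial/\partial\varepsilon_j$ into $dy_j\wedge$, and $\varepsilon_j$ into the contraction with $\partial/\partial y_j$. So it turns $\partial$ into $dW\wedge$, and it turns the above contractions into those for the action of $\Gamma$ on $U_b\times\C^{r_b}$.

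It follows that $\Lambda^p\LL_b[-p-r_b]$ is the part of charge $p+r_b$ in the complex of local cohomology sheaves $\big({\mathcal H}^{r_b}_{\cP_b}(\Omega^\bullet_{\cV_b}),dW\wedge\big)$. This part is a bounded complex of vector bundles on $\cP_b$. The wedge product, followed by the residue along the zero section, pairs it perfectly with the part of charge $d_b-p$ in $(\Omega^\bullet_{\cV_b},dW\wedge)$. Hence the latter is isomorphic to
\[
{\mathcal H}om\big(\Lambda^p\LL_b[-p],\,\Omega^{d_b}_{\cP_b}\big)[-d_b].
\]
The statement now follows from Serre duality on $\cP_b$.
\end{proof}

Choose a finite-dimensional graded subspace $\Xi\subset R$ which contains all functions of degree $1$ and generates the algebra $R$. Let $\xi\in R\otimes\C[\Xi]$ be the universal function, and put
\[
\cM_b^i:=\HH^i\big(\cV_b,(\Omega^\bullet\otimes\C[\Xi],d\xi\wedge)\big).
\]
A coordinate on $\Xi$ dual to a function of degree $e$ is given charge $e-1$. Then $\cM_b^i$ is a graded $\C[\Xi]$-module, and so is the residue field $\C_W$ of the point $W\in\Xi$. There is a base change spectral sequence of graded spaces
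\begin{equation}\label{ss}
{\rm Tor}^{\C[\Xi]}_\delta(\cM_b^{i+\delta},\C_W)\ \Longrightarrow\ \HH_b^i .
\end{equation}

\begin{dfn}
The {\em defect filtration} on $\HH_b^i$ is the filtration defined by (\ref{ss}), with graded pieces indexed by $\delta$. We transfer it to $H^{p,q}(\cX)$ by Proposition \ref{dual}.
\end{dfn}

We will see that (\ref{ss}) degenerates and that the numbers $h^{p,q}_\delta(\cX)$ do not depend on $\Xi$.

\begin{rem}
A primitive vector $\nu\in N$ gives a toric divisor along which $\omega$ vanishes to order $\psi(\nu)-1$. It also gives the monomial with exponent $(\nu,\psi_1(\nu),\dots,\psi_r(\nu))$, whose coefficient in $\xi$ has charge $\psi(\nu)-1$. In this way a non-crepant resolution of $X^\vee$ corresponds to an inhomogeneous deformation of $W$.
\end{rem}

\section{Intersection cohomology and Koszul complexes}\label{s-tor}

For a cone $\sigma\subset\oM_\R$, let $A_\sigma$ be the algebra of complex polynomial functions on $\sigma$. We put $\Lambda:=\Lambda^\bullet\oN_\C$, and we write $\Lambda\sigma^\perp\subset\Lambda$ for the exterior algebra of the annihilator of $\sigma$. Elements of $\oN_\C$ are linear functions on $\sigma$, so for every $A_\sigma$-module $B$ there is a Koszul differential $\kappa$ on $B\otimes\Lambda$. For a free module $B=A_\sigma\otimes E$ one has
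\begin{equation}\label{kos}
H(B\otimes\Lambda,\kappa)=E\otimes\Lambda\sigma^\perp .
\end{equation}

By a {\em sheaf} $\cF$ on $K$ we mean a collection of graded $A_F$-modules $\cF(F)$, one for each face $F$, with compatible restriction maps $\cF(G)\to\cF(F)$ for $F\preceq G$. We put
\[
C(\cF):=\bigoplus_{\mu\in Q}z^\mu\,\cF(F_\mu)\otimes\Lambda .
\]
Since $F_{\mu+\mu'}=F_\mu\cap F_{\mu'}$, the restriction maps make $C(\cF)$ an $R$-module. We set $dz^\mu:=z^\mu\otimes\mu$. The operator $dz^\mu\wedge$ anticommutes with $\kappa$, because $\mu$ vanishes on $F_{\mu+\mu'}$. We obtain two exact functors with values in complexes:
\[
C_W(\cF):=\big(C(\cF),\,\kappa+dW\wedge\big),\qquad
C_\Xi(\cF):=\big(C(\cF)\otimes\C[\Xi],\,\kappa+d\xi\wedge\big).
\]
An element of the summand $\mu$ with polynomial degree $l$ and exterior degree $a$ has cohomological degree $2l+a$ and charge $l+a-|\mu|$. All our sheaves have $l\geq0$. So both complexes come from first quadrant double complexes with bidegree $(l+a,l)$, and we may take the cohomology of $\kappa$ first. The terms of $C_\Xi(\cF)$ are free over the polynomial ring $\C[\Xi]$, so its derived fibre at $W$ is $C_W(\cF)$.

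Let $V$ be the toric variety of $\overline\Sigma$, and let $V(\tau)$ be the orbit closure of a cone $\tau\in\overline\Sigma$. For $b\in{\rm Box}(\Sigma)$ put
\[
\bar b:=(b,\lceil\varphi_1(b)\rceil,\dots,\lceil\varphi_r(b)\rceil).
\]
The map $b\mapsto\bar b$ is a bijection onto ${\rm Box}(\overline\Sigma)$. Let $\tau(b)\in\overline\Sigma$ be the smallest cone containing $\bar b$. Then $V(\tau(b))$ is the coarse space of $\cV_b$, and
\begin{equation}\label{num}
d_b+r_b=\od-\dim\tau(b),\qquad\age(b)=|\bar b|-r+r_b .
\end{equation}

For $\tau\in\overline\Sigma$, let $\cA_\tau(F)$ be the algebra of piecewise polynomial functions on the union of the cones $\sigma\in\overline\Sigma$ with $\tau\subset\sigma\subset F$. It is zero if $\tau\not\subset F$. This defines a sheaf $\cA_\tau$ on $K$.

\begin{prop}\label{model}
The complex $R\Gamma\big(\cV_b,(\Omega^\bullet\otimes\C[\Xi],d\xi\wedge)\big)$ is quasi-isomorphic to $C_\Xi(\cA_{\tau(b)})$, compatibly with the charge and with the action of $R\otimes\C[\Xi]$.
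\end{prop}

\begin{proof}
Put $\tau=\tau(b)$. Let $\lambda_1,\dots,\lambda_{k+r}$ be the piecewise linear functions on $\overline\Sigma$ dual to its generators. Call a monomial $\lambda^\alpha$ admissible if $\tau$ and the generators in the support of $\alpha$ span a cone $\rho(\alpha)\in\overline\Sigma$. Consider the quasi-coherent sheaf
\[
{\mathcal C}:=\bigoplus_{\alpha\ {\rm admissible}}\cO_{V(\rho(\alpha))}\,\lambda^\alpha\otimes\Lambda
\]
on $V(\tau)$. Its sections on the affine chart of a cone $\sigma\supset\tau$ are
\[
\bigoplus_{\mu\in\sigma^\vee\cap\tau^\perp\cap\oN}z^\mu A_{\sigma\cap\mu^\perp}\otimes\Lambda .
\]
The operators $\kappa$ and $d\xi\wedge$ act on ${\mathcal C}\otimes\C[\Xi]$ by the same formulas as above.

Identify $\Lambda$ with the invariant forms on the torus of $V$. The regular forms on $\cV_b$ over the same chart are then $\bigoplus_\mu z^\mu\Lambda(\sigma\cap\mu^\perp)^\perp$. Indeed, a monomial form may contain the logarithmic differential of a coordinate of the chart only if that coordinate is invertible or divides the monomial. By (\ref{kos}), the complex $({\mathcal C}\otimes\C[\Xi],\kappa+d\xi\wedge)$ is a resolution of the direct image of $(\Omega^\bullet\otimes\C[\Xi],d\xi\wedge)$ on $V(\tau)$.

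The fan of each $V(\rho)$ has convex support, so $H^i(V(\rho),\cO)=0$ for $i>0$ \cite[Theorem 9.2.3]{CLS11}. The space $H^0(V(\rho),\cO)$ is spanned by the $z^\mu$ with $\mu\in Q$ and $\rho\subset F_\mu$. Finally, the $\lambda^\alpha$ with $\rho(\alpha)\subset F$ form a basis of $\cA_\tau(F)$. Hence ${\mathcal C}$ is acyclic, and its global sections are $C(\cA_\tau)$.
\end{proof}

Let $V_0:={\rm Spec}\,R$ be the affine toric variety of $K$, with torus $T$. For a face $F$, let $O_F\subset U_F\subset V_0$ be the corresponding orbit and invariant affine open set. Let $IC_F$ be the intersection complex of $\overline{O_F}$, placed in degree $0$ on $O_F$. We use the following standard facts \cite{Fie91,BBFK99}.

\begin{itemize}
\item[(i)] For $G\succeq F$, the stalk of $IC_F$ at a point of $O_G$ has Poincar\'e polynomial $g(F,G;t^2)$. It lies in degrees $\leq\dim G-\dim F$.
\item[(ii)] If $i_G:O_G\to V_0$ is the inclusion, then $i_G^!IC_F$ has cohomology only in even degrees $\geq\dim G-\dim F$. This follows from (i) by Verdier duality.
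\item[(iii)] The equivariant cohomology $H_T^*(U_G,IC_F)$ is the free module over $A_G=H_T^*(U_G)$ on the stalk in (i).
\end{itemize}

We define a sheaf $\cL_F$ on $K$ by $\cL_F(G):=H_T^{2*}(U_G,IC_F)$. By (\ref{kos}) and (iii), the $\kappa$-cohomology of $C(\cL_F)$ is
\begin{equation}\label{E1}
\bigoplus_{\mu\in Q,\ F_\mu\succeq F}z^\mu\,IH(F,F_\mu)\otimes\Lambda F_\mu^\perp ,
\end{equation}
where $IH(F,G)$ is a graded space with Hilbert polynomial $g(F,G;t)$.

The next statement links the defect to intersection cohomology.

\begin{prop}\label{pure}
The complex $C_\Xi(\cL_F)$ has cohomology only in degree $\od-\dim F$.
\end{prop}

\begin{proof}
By (i), the summand $\mu$ of (\ref{E1}) lies in cohomological degrees at most
\[
(\dim F_\mu-\dim F)+(\od-\dim F_\mu)=\od-\dim F.
\]
So there is no cohomology above this degree.

For a face $G$, let $\cI_G$ be the sheaf which equals $A_G$ on the faces containing $G$ and is zero on the others. By (\ref{kos}), $C_\Xi(\cI_G)$ is quasi-isomorphic to
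\[
\big(\C[\overline{O_G}\times\Xi]\otimes\Lambda G^\perp,\ d\xi\wedge\big).
\]
This is the Koszul complex of the $\od-\dim G$ logarithmic derivatives of $\xi$ on $\overline{O_G}$. Since $\Xi$ generates $R$, it maps onto the cotangent space of every orbit $O\subset\overline{O_G}$ at every point. So the derivatives cut out a subset of codimension $\dim O$ in $O\times\Xi$. Their zero locus in $\overline{O_G}\times\Xi$ therefore has dimension $\dim\Xi$, that is, codimension $\od-\dim G$. Normal toric varieties are Cohen-Macaulay. Hence $C_\Xi(\cI_G)$ has cohomology only in degree $\od-\dim G$.

Now build $V_0$ by adding the orbits $O_G$ one at a time, in order of increasing $\dim G$, and intersect the resulting open sets with each $U_{G'}$. By (ii), the module $H_T^*(O_G,i_G^!IC_F)$ is free over $A_G$, with generators in even degrees $\geq\dim G-\dim F$. By parity, the long exact sequences of equivariant cohomology split into short exact sequences. These are compatible with restriction in $G'$.

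Thus $\cL_F$ has a finite filtration whose quotients are sheaves $\cI_G$, shifted to cohomological degrees $\geq\dim G-\dim F$. Each quotient contributes to $C_\Xi(\cL_F)$ only in degrees at least $(\od-\dim G)+(\dim G-\dim F)=\od-\dim F$.
\end{proof}

We write $\cL_F\langle i\rangle$ for $\cL_F$ with the polynomial degree raised by $i$.

\begin{prop}\label{dec}
For every $\tau\in\overline\Sigma$ there is an isomorphism of sheaves
\[
\cA_\tau\cong\bigoplus_{F,i}\cL_F\langle i\rangle^{\oplus m(\tau,F,i)} .
\]
The multiplicities satisfy $m(\tau,F,i)=m(\tau,F,\dim F-\dim\tau-i)$ and
\[
\sum_{b\in{\rm Box}(\Sigma)}\sum_i m(\tau(b),F,i)\,t^{\,i+\dim\tau(b)-|\bar b|}=\widetilde S(F;t).
\]
\end{prop}

\begin{proof}
The morphism $\pi:V(\tau)\to V_0$ is projective and $T$-equivariant, and $V(\tau)$ is simplicial. The equivariant cohomology of a simplicial toric variety is its algebra of piecewise polynomial functions. Hence $\cA_\tau(F)=H_T^{2*}(U_F,R\pi_*\C)$, and the odd cohomology vanishes.

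All stabilizers of $T$ on $V_0$ are connected. So the equivariant decomposition theorem \cite{BBD82,BL94} writes $R\pi_*\C$ as a direct sum of shifts of the $IC_F$. The shifts are even by parity. This gives the isomorphism. The symmetry of the multiplicities follows from the self-duality of $R\pi_*\C[\od-\dim\tau]$.

Every lattice point of a face $G$ is, in a unique way, the sum of some $\bar b$ and a non-negative integral combination of generators which span a cone of $\overline\Sigma$ in $G$ together with $\tau(b)$. These combinations correspond to the monomials $\lambda^\alpha$ in $\cA_{\tau(b)}(G)$. Taking Hilbert series and using (iii), we get
\[
\sum_{m\in G\cap\oM}t^{|m|}=\sum_{F\preceq G}\Big(\sum_{b,i}m(\tau(b),F,i)\,t^{\,i+|\bar b|}\Big)\frac{g(F,G;t)}{(1-t)^{\dim G}} .
\]
By (\ref{S}), the inner sum is $\widetilde S(F;t)$. Finally, replacing each nonzero coordinate $\beta$ of $\bar b$ by $1-\beta$ is an involution of ${\rm Box}(\overline\Sigma)$. It preserves $\tau(b)$ and changes $|\bar b|$ into $\dim\tau(b)-|\bar b|$.
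\end{proof}

\section{The proof}

We first compute all the numbers $h^{p,q}_\delta(\cX)$. For a face $F$ of $K$ put
\[
P_F(t,s):=\sum_{c,\delta}\dim H^{\od-\dim F-\delta}\big(C_W(\cL_F)\big)_c\ t^cs^\delta ,
\]
where the lower index denotes the charge. The coefficients are finite, because (\ref{E1}) is finite-dimensional in each charge.

\begin{prop}\label{B}
The spectral sequence (\ref{ss}) degenerates, and
\[
B(u,v,s):=\sum_{p,q,\delta}h^{p,q}_\delta(\cX)\,u^{n-p}v^{q-\delta}s^\delta
=\frac1{(uv)^r}\sum_{F\preceq K}v^{\dim F}\,\widetilde S(F;u/v)\,P_F(uv,s).
\]
\end{prop}

\begin{proof}
By Propositions \ref{model} and \ref{dec}, the complex computing $\cM_b^\bullet$ is a direct sum of complexes $C_\Xi(\cL_F\langle i\rangle)$. By Proposition \ref{pure}, each of them has cohomology in the single degree
\[
i_0=\od-\dim F+2i .
\]
So (\ref{ss}) degenerates, and the classes of degree $i_0-\delta$ in the cohomology of $C_W(\cL_F\langle i\rangle)$ have defect $\delta$.

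Take such a class, of charge $c+i$. By Proposition \ref{dual}, it contributes to $h^{p,q}_\delta(\cX)$ with
\begin{equation}\label{pq}
p=d_b-c-i+\age(b),\qquad p+q-\delta=2d_b-i_0+2\,\age(b).
\end{equation}
Put $e:=i+\dim\tau(b)-|\bar b|$. Using (\ref{num}), we can rewrite (\ref{pq}) as
\[
n-p=e+c-r,\qquad q-\delta=\dim F-e+c-r .
\]
The summand $\cL_F\langle i\rangle$ thus contributes $(uv)^{-r}v^{\dim F}(u/v)^eP_F(uv,s)$ to $B$. We sum over $b$ and $i$ by the last formula of Proposition \ref{dec}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main}.}
By definition, $(-u)^nE_{\rm der}(\cX;u^{-1},v)=B(-u,-v,-1)$. Up to sign, $P_F(t,-1)$ is the graded Euler characteristic of $C_W(\cL_F)$. It can be read off from (\ref{E1}), and so it does not depend on $W$:
\[
P_F(t,-1)=(-1)^{\od-\dim F}\sum_{\mu\in Q,\ F_\mu\succeq F}t^{-|\mu|}(1-t)^{\od-\dim F_\mu}\,g(F,F_\mu;t).
\]
We substitute this into Proposition \ref{B}, exchange the two sums, and use (\ref{hstar}):
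\[
B(-u,-v,-1)=\frac{(-1)^{\od}}{(uv)^r}\sum_{\mu\in Q}(uv)^{-|\mu|}(1-uv)^{\od-\dim F_\mu}\,h^*(F_\mu;u,v).
\]
By Proposition \ref{A}, this is $E_{\rm str}(Z,\omega;u,v)$. In particular $E_{\rm der}$ is rational.

Now assume that $\cX$ is quasi-smooth, and fix a nonempty sector $\cX_b$. The space $\bigoplus_{p,q}H^q(\cX_b,\Omega^p)$ is finite-dimensional. By (\ref{num}) and (\ref{pq}), its classes coming from $\cL_F\langle i\rangle$ satisfy
\[
p+q-\delta=(d_b-r_b)-(2i+\dim\tau(b)-\dim F).
\]
By the symmetry of the multiplicities in Proposition \ref{dec}, the mean value of $p+q-\delta$ over a basis is $d_b-r_b$. By Serre duality on $\cX_b$, the mean value of $p+q$ is also $d_b-r_b$. Since $\delta\geq0$, all defects vanish. So $E_{\rm der}$ is the orbifold $E$-polynomial.
\hfill$\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{limit}.}
Here $r=1$ and $W=z^{\mu_0}$, where $\mu_0=(0,1)$ lies in the interior of $K^\vee$. The complexes $C_W(\cL_F)$ split according to the first component $\nu$ of $\mu$. Fix $\nu$, and put $\mu=(\nu,\psi(\nu))$ and $G=F_\mu\neq0$. The other points of $Q$ over $\nu$ are $\mu+a\mu_0$ with $a\geq1$. Their face is $0$.

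If $F\neq0$, then $\cL_F(0)=0$. So $dW\wedge$ acts as zero, and the cohomology is given by (\ref{E1}).

If $F=0$, the terms with $a\geq1$ form a subcomplex $\Lambda\to\Lambda\to\cdots$ with differential $\mu_0\wedge$. Its cohomology is $z^{\mu+\mu_0}\,\mu_0\wedge\Lambda\cong\Lambda^\bullet N_\C$. The quotient complex has cohomology $z^\mu IH(0,G)\otimes\Lambda G^\perp$. The connecting map vanishes in positive polynomial degree. It is injective on $1\otimes\Lambda G^\perp$, because $\mu_0\notin G^\perp$.

Put $h^*(G;u,v,s):=s^{\dim G}h^*(G;u/s,v/s)$. By the above and Proposition \ref{B}, the contribution of $\nu$ to $B(u,v,s)$ is
\begin{equation}\label{contr}
\frac{(uv+s)^{\od-\dim G}}{(uv)^{\psi(\nu)}}\cdot
\frac{\big(h^*(G;u,v,s)-s^{\dim G}\big)+\big((uv+s)^{\dim G-1}-s^{\dim G-1}\big)}{uv}.
\end{equation}

On the other side, attach to a variety the polynomial $\sum h^{\alpha,\beta}(H_c^{\alpha+\beta+\delta})\,u^\alpha v^\beta s^\delta$. It is multiplicative, and it equals $uv+s$ for $\C^*$. By Theorem \ref{known}, for $Z_G$ it equals the second fraction in (\ref{contr}). There the two brackets come from the kernel and the image of the Gysin map. Since $Z_\nu\cong Z_G\times(\C^*)^{\od-\dim G}$, the expression (\ref{contr}) is the polynomial of $Z_\nu$ divided by $(uv)^{\psi(\nu)}$. It remains to sum over $\nu$ and compare coefficients.
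\hfill$\Box$

\medskip
\noindent
{\bf Proof of Corollary \ref{poles}.}
By its definition $E_{\rm str}$ has no pole along $uv=1$, so $m>1$. By Theorem \ref{main} and Proposition \ref{B}, there is a face $F$ with $\widetilde S(F;t)\neq0$ such that $P_F(t,-1)$ has a pole at a primitive $m$-th root of unity. The cohomology $H$ of $C_W(\cL_F)$ is a direct summand of some $\HH_b^\bullet$. So it is a finitely generated graded $R$-module, supported on the image in $V_0$ of the critical locus of $W|_{\cV_b}$. This locus is contained in the critical locus of $W$, because $\cV_b$ is the fixed locus of a symmetry of $W$ of finite order.

Suppose that the homogeneous elements of $R$ of degree not divisible by $m$ have no common zero on ${\rm Supp}\,H$ other than the vertex of $V_0$. Then $H$ is finite over the algebra generated by finitely many of them. Its Hilbert series then have no pole at a primitive $m$-th root of unity, which is a contradiction.

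So there is a critical point of $W=y_1W_1$ with $y_1\neq0$ at which all these elements vanish. Its image in $\cP$ satisfies $W_1=dW_1=0$, and its index is divisible by $m$.
\hfill$\Box$

\medskip

We conclude with the situation considered in \cite{Bat20}.

\begin{exam}
Let $\cP=\P(w_0,\dots,w_d)$, $r=1$, $w=\sum_iw_i$ and $q_i=w_i/w$. Then $K$ is simplicial, and $V_0$ is the quotient of $\C^{d+1}$ by $\Z/w\Z$. The faces $F_J$ of $K$ correspond to the subsets $J\subseteq\{0,\dots,d\}$. The complex $C_W(\cL_{F_J})$ is quasi-isomorphic to the invariant part of the Koszul complex of the partial derivatives of $W_1$ restricted to $\{x_i=0:i\in J\}$. The defect is the homological degree in this complex, and
\[
P_{F_J}(t,-1)=\left[\prod_{i\notin J}\frac{t^{q_i}-t}{1-t^{q_i}}\right]_{int},
\]
where $[\,\cdot\,]_{int}$ keeps only the terms with integral exponents. So Proposition \ref{B} at $(-u,-v,-1)$ is Vafa's formula in the form given in \cite{Bat20}. For a transverse weight vector and general $W_1$, only the Milnor rings contribute. For the other weight vectors, the same formula counts the higher Koszul homology with signs.
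\end{exam}

\begin{exam}
Let $\cX\subset\P(1,1,2,4,5)$ be a general hypersurface of degree $13$. The threefold $X^\vee$ is the final example of \cite{Bat20}, which has no mirror in the sense of (\ref{test}). Expanding the product of the previous example for $J=\emptyset$ gives
\[
P(t)=1+108t+109t^2+\frac{t^5+t^7}{1+t+t^2+t^3+t^4}=t^3P(t^{-1}),
\]
and we obtain
\begin{align*}
E_{\rm str}(X^\vee;u,v)&=P(uv)-u^3-5u^2v-5uv^2-v^3,\\
E_{\rm der}(\cX;u,v)&=1+5uv+5(uv)^2+(uv)^3-v^3P(u/v).
\end{align*}

Two features of the second formula can be checked directly on $\cX$. First, the twisted sectors are the line $\P(2,4)$ of age $1$, three points of age $1$ and three points of age $2$. Together with the powers of the hyperplane class they give $1+5uv+5(uv)^2+(uv)^3$.

Second, $\cX$ fails to be quasi-smooth only at the point $(0:0:0:0:1)$, which has index $5$, in accordance with Corollary \ref{poles}. For $p\geq4$ the complex $\Lambda^p\LL_\cX$ is supported at this point. The local coordinates have characters $\zeta,\zeta,\zeta^2,\zeta^4$ with $\zeta^5=1$, and the equation has character $\zeta^3$. So the character of $(-1)^p\Lambda^p\LL_\cX$ is
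\[
\zeta^{3p}\,(1-\zeta^3)\prod_{a=1,1,2,4}\frac{1-\zeta^{a-3}}{1-\zeta^a}=\zeta^{3p}(\zeta+\zeta^2-\zeta^4-1).
\]
Taking invariants, we find
\[
(-1)^p\chi(\cX,\Lambda^p\LL_\cX)=-1,\ 1,\ -1,\ 1,\ 0\qquad\text{for }p\equiv0,1,2,3,4\pmod5 .
\]
These are the coefficients of $t^p$ in $-P(t)$ for $p\geq4$. Thus the denominator $\Phi_5(uv)$ of $E_{\rm str}(X^\vee)$ is produced by the cotangent complex at the singular point of $\cX$.
\end{exam}

\end{document}
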